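\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\dH}{\dot H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A plane-by-plane proof of the one component criterion]
{A plane-by-plane proof of the critical one component criterion
for the 3-D Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a Fujita-Kato solution of the 3-D Navier-Stokes system with
initial vorticity in $L^{\frac32}$. We give a short proof that, if $v$
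blows up at a finite time $T^\star$, then no component of $v$ belongs to
$L^p(]0,T^\star[;\dH^{\frac12+\frac2p})$, for any $p$ in $]2,\infty[$.
This contains the theorem of Chemin, Zhang and Zhang. We measure the
vertical vorticity in a mixed Lebesgue norm, which reduces the nonlinear
estimates to elementary inequalities on horizontal planes. The proof uses
no Littlewood-Paley theory, and it requires no vertical regularity of the
vertical component.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the possible blow-up of solutions to the
incompressible Navier-Stokes system in $\R^3$,
\[
(NS)\qquad \pa_tv+v\cdot\na v-\Delta v+\na\Pi=0,\qquad \dive v=0,\qquad
v|_{t=0}=v_0,
\]
with velocity $v=(v^1,v^2,v^3)$ and pressure $\Pi$. The only result on
$(NS)$ that we take for granted is the classical local theory
(see \cite{FK}, \cite{Kato} and Chapter~5 of \cite{BCD}).

\begin{thm}\label{FK}
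If $v_0\in\dH^{\frac12}$ is divergence free, then $(NS)$ has a unique
maximal mild solution $v$ in
$C([0,T^\star[;\dH^{\frac12})\cap L^2_{\rm loc}([0,T^\star[;\dH^{\frac32})$.
It belongs to $C(]0,T^\star[;\dH^s)$ for every $s\geq\frac12$, and
\begin{equation}\label{leray}
T^\star<\infty\quad\Longrightarrow\quad
\int_0^{T^\star}\|\na v(t)\|_{L^2(\R^3)}^4\,dt=\infty .
\end{equation}
\end{thm}

We consider data whose vorticity $\Omega_0=\na\times v_0$ is in
$L^{\frac32}$. By the Biot-Savart law, such data satisfy
$\na v_0\in L^{\frac32}$ and $v_0\in\dH^{\frac12}$. Our aim is a short
proof of the following statement.

\begin{thm}\label{main}
Assume that $\Omega_0\in L^{\frac32}$ and that the solution of
Theorem~\ref{FK} has a finite lifespan $T^\star$. Then, for every $p$ in
$]2,\infty[$ and every unit vector $e$ of $\R^3$,
\[
\int_0^{T^\star}\|v(t)\cdot e\|_{\dH^{\frac12+\frac2p}}^p\,dt=\infty .
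\]
\end{thm}

J.-Y. Chemin and P. Zhang \cite{CZ} proved this for $p$ in $]4,6[$. The
main theorem of J.-Y. Chemin, P. Zhang and Z. Zhang \cite{CZZ} is the case
where $p$ is in $]4,\infty[$ and $\Omega_0\in L^{\frac32}\cap L^2$.
B. Han, Z. Lei, D. Li and N. Zhao \cite{HLLZ} then reached all $p$ in
$[2,\infty[$, for $v_0\in\dH^{\frac12}$ with $\Omega_0\in L^{r_0}$ for
some $r_0$ in $]1,2[$. So Theorem~\ref{main} is known, and our
contribution is its proof. More recently, W. Luo, Z. Yin and P. Zheng
\cite{LYZ} replaced the Sobolev norm by that of
$\dot B^{\frac12+\frac2p}_{2,\infty}$, and M. Guo, S. Xiong and C. Zhao
\cite{GXZ} removed the assumption on $\Omega_0$ for $p>2$. Other
scaling invariant one component criteria can be found in \cite{LZ} and
\cite{WWZ}.

Let us compare the methods. The proof in \cite{CZZ} relies on anisotropic
Besov spaces, on Bony's decomposition in the horizontal and vertical
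variables simultaneously, on a nonlinear Gronwall argument, and on an
endpoint Besov blow-up criterion from \cite{CZ}. The streamlined proof in
\cite{HLLZ} still uses paraproduct decompositions, and it treats
$p\leq4$ and $p>4$ separately. The same is true of \cite{LYZ}, while
\cite{GXZ} quotes the nonlinear estimates of \cite{HLLZ}. A simpler
argument was found by J.-Y. Chemin, I. Gallagher and P. Zhang \cite{CGZ},
but it is specific to $p=2$.

The proof below treats all $p$ in $]2,\infty[$ at once and uses no dyadic
decomposition. Apart from Theorem~\ref{FK}, it needs only classical
inequalities: those of Sobolev, Gagliardo-Nirenberg and
Calder\'on-Zygmund, and the uniform convexity inequality in $L^r$. It also
gives a stronger criterion, Theorem~\ref{planes} below, which to our
knowledge is new. We do not address the case $p=2$, nor the refinements
of \cite{LYZ} and \cite{GXZ}.

\section{Strategy of the proof and plan of the paper}\label{strategy}

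We write $x=(x_\h,x_3)$, $v^\h=(v^1,v^2)$, $\na_\h=(\pa_1,\pa_2)$ and
$\Lambda=(-\pa_1^2-\pa_2^2)^{\frac12}$. For a function $a$ on $\R^2$ we
set
\[
\|a\|_q=\|a\|_{L^q(\R^2)}\qquad\hbox{and}\qquad
|a|_s=\|a\|_{\dH^s(\R^2)}=\|\Lambda^sa\|_2 .
\]
When $a$ is defined on $\R^3$, these norms are taken at fixed $x_3$ and
are therefore functions of $x_3$. The symbol $L^q_\vv$ refers to the
variable $x_3$, and constants depend only on the exponents.
Since $(NS)$ is invariant under rotations, we may assume that
$e=(0,0,1)$. We shall prove the following theorem.

\begin{thm}\label{planes}
Under the assumptions of Theorem~\ref{main}, for every $p$ in
$]2,\infty[$,
\[
\int_0^{T^\star}K(t)^p\,dt=\infty,\qquad\hbox{where}\quad
K(t)=\sup_{x_3\in\R}\|v^3(t,\cdot,x_3)\|_{\dH^{\frac2p}(\R^2)} .
\]
\end{thm}

It implies Theorem~\ref{main} because of the trace inequality
\begin{equation}\label{trace}
\sup_{x_3}|a|_s\lesssim\|a\|_{\dH^{s+\frac12}(\R^3)}\qquad(s>0).
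\end{equation}
To check \eqref{trace}, apply the Cauchy-Schwarz inequality to the
Fourier inversion formula in $\xi_3$, and use
$\int_\R|\xi|^{-2s-1}d\xi_3=C|\xi_\h|^{-2s}$.

\medbreak
Following \cite{CZ}, we work with the vertical vorticity
$\om=\pa_1v^2-\pa_2v^1$ and with derivatives of $v^3$. For $k=1,2,3$,
they satisfy
\begin{align}
\pa_t\om+v\cdot\na\om-\Delta\om
&=\pa_3v^3\,\om+\pa_2v^3\,\pa_3v^1-\pa_1v^3\,\pa_3v^2,\label{eqom}\\
\pa_t\pa_kv^3+v\cdot\na\pa_kv^3-\Delta\pa_kv^3
&=-\pa_kv\cdot\na v^3-\pa_k\pa_3\Pi,\label{eqv3}
\end{align}
where $-\Delta\Pi=\sum_{i,j}\pa_iv^j\pa_jv^i$. The difficulty is that
$\om$ and $v^3$ control $\pa_3v^\h$ only through its horizontal gradient,
and that $\dH^1(\R^2)$ does not embed in $L^\infty$. The remedy of
\cite{CZ,CZZ} is to estimate $\om$ in $L^r(\R^3)$ with $r<2$, and
$\pa_3v^3$ in a Sobolev space of negative horizontal index. We use the
variant of \cite{HLLZ}, namely $\|\Lambda^{-\delta}\na v^3\|_{L^2(\R^3)}$,
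for the second quantity. What we change is the norm of $\om$.

\begin{defi}
Let $\beta=\frac2p\in\,]0,1[$. We fix $\delta$ and $r$ such that
\begin{equation}\label{param}
0<2\delta<\min(\beta,1-\beta)\qquad\hbox{and}\qquad r=\frac2{1+\delta},
\end{equation}
and we set $\cX=L^2_\vv(L^r(\R^2))$, $\cH=L^2_\vv(\dH^{-\delta}(\R^2))$ and
\[
E=\|\om\|_\cX^2+\|\na v^3\|_\cH^2,\qquad
D=\sum_{j=1}^3\|\pa_j\om\|_\cX^2+\|\na^2v^3\|_\cH^2 .
\]
\end{defi}

Note that $\frac32<r<2$, that the conjugate exponent is
$r'=\frac2{1-\delta}$, and that $r-1>1-2\delta>1-\beta$. We shall often
use the Sobolev inequality in the plane and its dual,
\begin{equation}\label{sob}
\|a\|_{\frac2{1-s}}\lesssim|a|_s\quad(0\leq s<1),
\qquad |a|_{-\delta}\lesssim\|a\|_r .
\end{equation}

The point of this choice is that $\cX\hookrightarrow\cH$, whereas
$L^r(\R^3)$ does not embed in $\cH$. Both unknowns are now square
integrable in $x_3$, and $v^3$ is bounded in $x_3$. Each nonlinear term
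can then be estimated on every horizontal plane and integrated in $x_3$
by the Cauchy-Schwarz inequality, so no fractional vertical derivative
appears. The transport term in \eqref{eqom} no longer drops out of the
energy estimate, but what remains of it contains a factor $v^3$. Traces on
horizontal planes were already used for $p=2$ in \cite{CGZ} and
\cite{GXZ}.

The next lemma is qualitative. It serves only to justify the
computations.

\begin{lem}\label{smooth}
If $\Omega_0\in L^{\frac32}$, then
$\na v\in C^1(]0,T^\star[;W^{k,\frac32}(\R^3))$ for every integer
$k\geq0$.
\end{lem}

\begin{proof}
Let $F=-\mathbb P(v\cdot\na v)$, where $\mathbb P$ is the Leray
projector. Theorem~\ref{FK} and the embedding
$\dH^{\frac12}(\R^3)\hookrightarrow L^3$ show that $F$ belongs to
$L^2_{\rm loc}([0,T^\star[;L^{\frac32})$, and to
$C(]0,T^\star[;W^{k,\frac32})$ for all $k$. In the formula
\[
\na v(t)=e^{t\Delta}\na v_0+\int_0^te^{(t-t')\Delta}\na F(t')\,dt',
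\]
let the derivatives fall on the heat kernel for $t'<t/2$ and on $F$ for
$t'>t/2$. This gives $\na v\in C(]0,T^\star[;W^{k,\frac32})$ for all $k$.
The equation $\pa_t\na v=\Delta\na v+\na F$ does the rest.
\end{proof}

We have
$W^{2,\frac32}(\R^3)\subset W^{1,r}(\R^3)\subset
(L^r_\vv\cap L^\infty_\vv)(L^r(\R^2))\subset\cX$.
Hence $\na v$, $\pa_t\na v$, $\na^2\Pi$ and all their space derivatives
are continuous on $]0,T^\star[$ with values in $\cX$. In particular $E$
and $D$ are finite. At each positive time, $v$ and its derivatives are
bounded, and $x_3\mapsto\na v(\cdot,x_3)$ is smooth with values in
$W^{k,r}(\R^2)$. By \eqref{trace}, the map $x_3\mapsto v(\cdot,x_3)$ is
smooth, and bounded together with its derivatives, with values in
$\dH^s(\R^2)$ for $0<s<1$.

\medbreak
Let us record what $E$ and $D$ control. We say that an entry $\pa_iv^j$
of $\na v$ is \emph{good} if $i\leq2$ or $j=3$. Thus all entries are good
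except $\pa_3v^1$ and $\pa_3v^2$. Since $\dive_\h v^\h=-\pa_3v^3$,
Plancherel's formula gives
$|\na_\h v^\h|_{-\delta}^2=|\om|_{-\delta}^2+|\pa_3v^3|_{-\delta}^2$, and
likewise for $\pa_kv$ in place of $v$. As $\cX\hookrightarrow\cH$, every
good entry $M$ satisfies
\begin{equation}\label{good}
\|M\|_\cH\lesssim E^{\frac12},\qquad\|\na M\|_\cH\lesssim D^{\frac12},
\qquad\|M\|_{L^2_\vv(\dH^{1-\beta-\delta})}
\lesssim E^{\frac\beta2}D^{\frac{1-\beta}2}.
\end{equation}
The third bound follows from the first two by interpolation. For the two
other entries, we have
\begin{equation}\label{bad}
\|\pa_3v^\h\|_{L^2_\vv(\dH^{1-\delta})}=\|\pa_3\na_\h v^\h\|_\cH
\lesssim D^{\frac12}.
\end{equation}
Every nonlinear term will be bounded by
\[
K\cdot D^{\frac12}\cdot E^{\frac\beta2}D^{\frac{1-\beta}2}
=KE^{\frac1p}D^{1-\frac1p},
\]
and this leads to the two main estimates.

\begin{prop}\label{propom}
On $]0,T^\star[$, we have
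\[
\frac12\frac d{dt}\|\om\|_\cX^2+(r-1)\sum_{j=1}^3\|\pa_j\om\|_\cX^2
\leq CKE^{\frac1p}D^{1-\frac1p}.
\]
\end{prop}

\begin{prop}\label{propv3}
On $]0,T^\star[$, we have
\[
\frac12\frac d{dt}\|\na v^3\|_\cH^2+\|\na^2v^3\|_\cH^2
\leq CKE^{\frac1p}D^{1-\frac1p}.
\]
\end{prop}

Section~\ref{plane} contains three inequalities for functions of two
variables. The two propositions are deduced from them in
Sections~\ref{secom} and~\ref{secv3}. In Section~\ref{end} we add the two
estimates, as is done with the corresponding quantities in \cite{GXZ},
and conclude with the linear Gronwall lemma.

\section{Nonlinear inequalities in the plane}\label{plane}

In this section all functions are defined on $\R^2$. Given a function
$m$ on the set of $(\xi,\eta,\zeta)\in(\R^2)^3$ such that
$\xi+\eta+\zeta=0$, we define
\[
T_m(a,b,c)=(2\pi)^{-4}\iint m(\xi,\eta,\zeta)\,
\wh a(\xi)\,\wh b(\eta)\,\wh c(\zeta)\,d\xi\,d\eta,
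\qquad\zeta=-\xi-\eta .
\]
Thus $T_1(a,b,c)=\int abc\,dx_\h$. We start with the usual product law in
Sobolev spaces, and recall its proof.

\begin{lem}\label{product}
If $s_1,s_2,s_3<1$ and $s_1+s_2+s_3=1$, then
\[
\iint|\wh a(\xi)\,\wh b(\eta)\,\wh c(\zeta)|\,d\xi\,d\eta
\lesssim|a|_{s_1}|b|_{s_2}|c|_{s_3}.
\]
\end{lem}

\begin{proof}
By symmetry, it is enough to integrate over the region
$|\xi|\leq|\eta|\leq|\zeta|$, where $|\zeta|\leq2|\eta|$. By the
Cauchy-Schwarz inequality, this part is at most a constant times
\[
|a|_{s_1}|c|_{s_3}\Bigl(\int|\wh b(\eta)|^2|\eta|^{-2s_3}
\int_{|\xi|\leq|\eta|}|\xi|^{-2s_1}d\xi\,d\eta\Bigr)^{\frac12}
=C|a|_{s_1}|c|_{s_3}|b|_{s_2}.\qedhere
\]
\end{proof}

We say that the form $T_m$ is \emph{admissible} if
$|m|\lesssim|\xi|^{-2\delta}+|\eta|^{-2\delta}+|\zeta|^{-2\delta}$. This
property is preserved when the three arguments are permuted. The second
part of the next lemma is the classical symmetrization of a transport
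term. It replaces the dyadic commutator estimates of \cite{CZZ}.

\begin{lem}\label{admissible}
{\rm(i)} Every admissible form $T$ satisfies
\[
|T(a,b,c)|\lesssim|a|_{-\delta}\,|b|_{1-\beta-\delta}\,|c|_\beta .
\]
{\rm(ii)} There are admissible forms $T_{j,l}$ such that, for every
vector field $u\in\dH^{1-\delta}$ and every
$f\in\dH^{-\delta}\cap\dH^1$,
\[
\int(u\cdot\na_\h f)\,\Lambda^{-2\delta}f\,dx_\h
=\sum_{j,l=1}^2T_{j,l}(\pa_lu^j,f,f).
\]
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{product} with $\Lambda^{-2\delta}$ acting on
$a$, on $b$ or on $c$. The respective exponents are
\[
(\delta,\,1-\beta-\delta,\,\beta),\qquad
(-\delta,\,1-\beta+\delta,\,\beta),\qquad
(-\delta,\,1-\beta-\delta,\,\beta+2\delta).
\]
Each triple has sum $1$, and its entries are less than $1$ by
\eqref{param}.

For (ii), write the integral in Fourier variables. It converges
absolutely, by Lemma~\ref{product} with exponents $(1-\delta,0,\delta)$.
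Symmetrize in $(\eta,\zeta)$ and use
$\wh{u^j}(\xi)=-i\sum_l\xi_l|\xi|^{-2}\,\wh{\pa_lu^j}(\xi)$. This gives
the identity, the symbol of $T_{j,l}$ being
\[
\frac{\xi_l\,\sigma_j}{2|\xi|^2},\qquad\hbox{where}\quad
\sigma=\eta|\zeta|^{-2\delta}+\zeta|\eta|^{-2\delta}.
\]
To bound $\sigma$, we may assume that $|\eta|\leq|\zeta|$. We have
$\sigma=\eta\,(|\zeta|^{-2\delta}-|\eta|^{-2\delta})-\xi|\eta|^{-2\delta}$
and $|\zeta|-|\eta|\leq|\xi|$. The mean value theorem then yields
$|\sigma|\leq(1+2\delta)|\xi|\,|\eta|^{-2\delta}$, so $T_{j,l}$ is
admissible.
\end{proof}

The last lemma concerns the duality map of $L^r(\R^2)$,
\[
J(a)=\|a\|_r^{2-r}\,|a|^{r-2}a,\qquad J(0)=0 .
\]
This is the derivative of $\frac12\|a\|_r^2$, and it satisfies
$\|J(a)\|_{r'}=\|a\|_r$ and $\int aJ(a)\,dx_\h=\|a\|_r^2$. As in
\cite{CZ}, its regularity comes from the H\"older continuity of a power
function.

\begin{lem}\label{duality}
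Let $a\in W^{1,r}(\R^2)$ and $N(a)=\|a\|_r^\beta\|\na_\h a\|_r^{1-\beta}$.
Then, for every $U\in\dH^{1-\delta}$,
\[
\|J(a)\|_{\frac2{\beta-\delta}}\lesssim N(a)\qquad\hbox{and}\qquad
|UJ(a)|_{1-\beta}\lesssim|U|_{1-\delta}\,N(a).
\]
\end{lem}

\begin{proof}
Assume that $a\neq0$ and write $J=J(a)$. The number
$\vartheta=\frac{1-\beta}{r-1}$ lies in $]0,1[$. The Gagliardo-Nirenberg
inequality states that
$\|a\|_q\lesssim\|a\|_r^{1-\vartheta}\|\na_\h a\|_r^\vartheta$ for
$\frac1q=\frac1r-\frac\vartheta2$. Since
$\frac{r-1}q=\frac{\beta-\delta}2$, we get
\[
\|J\|_{\frac2{\beta-\delta}}=\|a\|_r^{2-r}\|a\|_q^{r-1}\lesssim N(a).
\]

For the second bound, set $d_yb=b(\cdot+y)-b$ and
$d\mu(y)=|y|^{2\beta-4}dy$ on $\R^2$. By Plancherel's formula,
\begin{equation}\label{diff}
\int|d_yb|_s^2\,d\mu(y)=c_\beta\,|b|_{s+1-\beta}^2 .
\end{equation}
The function $z\mapsto|z|^{r-2}z$ is H\"older continuous of order $r-1$.
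So, with $L=\|a\|_r/\|\na_\h a\|_r$,
\[
\|d_yJ\|_{r'}\lesssim\|a\|_r^{2-r}\|d_ya\|_r^{r-1}
\lesssim\|a\|_r\min\bigl(1,|y|/L\bigr)^{r-1}.
\]
As $0<1-\beta<r-1$, it follows that
\begin{equation}\label{diffJ}
\int\|d_yJ\|_{r'}^2\,d\mu(y)\lesssim\|a\|_r^2L^{2\beta-2}=N(a)^2 .
\end{equation}
Now $d_y(UJ)=U(\cdot+y)\,d_yJ+J\,d_yU$. H\"older's inequality and
\eqref{sob} give
\begin{align*}
\|d_y(UJ)\|_2
&\leq\|U\|_{\frac2\delta}\|d_yJ\|_{r'}
+\|J\|_{\frac2{\beta-\delta}}\|d_yU\|_{\frac2{1-\beta+\delta}}\\
&\lesssim|U|_{1-\delta}\|d_yJ\|_{r'}+N(a)\,|d_yU|_{\beta-\delta}.
\end{align*}
We take the $L^2(d\mu)$ norm, and conclude by \eqref{diffJ} and by
\eqref{diff} with $s=0$ and $s=\beta-\delta$.
\end{proof}

\section{Proof of the estimate for the vorticity}\label{secom}

We prove Proposition~\ref{propom}. Let $J$ be the function on $\R^3$
equal to $J(\om(\cdot,x_3))$ on each horizontal plane. We multiply
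\eqref{eqom} by $J$ and integrate over $\R^3$. The time derivative gives
$\frac12\frac d{dt}\|\om\|_\cX^2$.

\medbreak
\noindent$\bullet$ \emph{The diffusion term.} We use the uniform
convexity inequality (see \cite{BCL}): for $1<r\leq2$ and $a,b\in L^r$,
\[
\Bigl\|\frac{a+b}2\Bigr\|_r^2+(r-1)\Bigl\|\frac{a-b}2\Bigr\|_r^2
\leq\frac{\|a\|_r^2+\|b\|_r^2}2 .
\]
Take $a=\om(\cdot+\varepsilon e_j)$ and $b=\om(\cdot-\varepsilon e_j)$,
where $e_j$ is a vector of the canonical basis of $\R^3$, and integrate
in $x_3$. With $w=\frac12(a+b)$, we obtain
\[
2\int_{\R^3}(w-\om)J\,dx\leq2\|w\|_\cX\|\om\|_\cX-2\|\om\|_\cX^2
\leq\|w\|_\cX^2-\|\om\|_\cX^2
\leq-(r-1)\Bigl\|\frac{a-b}2\Bigr\|_\cX^2 .
\]
Dividing by $\varepsilon^2$ and letting $\varepsilon$ tend to $0$, we
find
\begin{equation}\label{dissip}
-\int_{\R^3}\pa_j^2\om\,J\,dx\geq(r-1)\|\pa_j\om\|_\cX^2,\qquad j=1,2,3.
\end{equation}

\medbreak
\noindent$\bullet$ \emph{The transport term and the term
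$\pa_3v^3\,\om$.} Let $n(x_3)=\|\om\|_r$, so that $\om J=n^{2-r}|\om|^r$.
As $n$ does not depend on $x_\h$ and $\dive_\h v^\h=-\pa_3v^3$,
\[
\int_{\R^2}(v^\h\cdot\na_\h\om)J\,dx_\h
=\frac1r\int_{\R^2}\pa_3v^3\,\om J\,dx_\h .
\]
Where $n>0$, we have $|n'|\leq\|\pa_3\om\|_r$ and
\[
\pa_3(\om J)=\psi J,\qquad\hbox{with}\quad
\psi=r\,\pa_3\om+(2-r)\frac{n'}n\,\om,\qquad
\|\psi\|_r\leq2\|\pa_3\om\|_r .
\]
At a zero of $n$, the norm $\|\om J\|_1=n^2$ vanishes to second order, so
the same formula holds with $\psi=0$. Thus $x_3\mapsto\om J$ is $C^1$
with values in $L^1(\R^2)$, and it is integrable together with its
derivative. An integration by parts in $x_3$ gives
\[
I_1:=\int_{\R^3}(\pa_3v^3\,\om-v\cdot\na\om)J\,dx
=-\int_{\R^3}v^3\Bigl(\frac\psi{r'}+\pa_3\om\Bigr)J\,dx .
\]
Since $\frac{1-\beta}2+\frac1r+\frac{\beta-\delta}2=1$, H\"older's
inequality, \eqref{sob} and Lemma~\ref{duality} imply
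\[
|I_1|\lesssim\int_\R\|v^3\|_{\frac2{1-\beta}}\|\pa_3\om\|_r
\|J\|_{\frac2{\beta-\delta}}\,dx_3
\lesssim K\int_\R\|\pa_3\om\|_r\,N(\om)\,dx_3 .
\]

\medbreak
\noindent$\bullet$ \emph{The terms containing $\pa_3v^\h$.} Let
$I_2=\int_{\R^3}(\pa_2v^3\,\pa_3v^1-\pa_1v^3\,\pa_3v^2)J\,dx$. By duality
on each plane and Lemma~\ref{duality},
\[
|I_2|\lesssim\int_\R|\na_\h v^3|_{\beta-1}\,
|J\,\pa_3v^\h|_{1-\beta}\,dx_3
\lesssim K\int_\R|\pa_3v^\h|_{1-\delta}\,N(\om)\,dx_3 .
\]

\medbreak
By H\"older's inequality in $x_3$, we have
$\|N(\om)\|_{L^2_\vv}\lesssim E^{\frac\beta2}D^{\frac{1-\beta}2}$. With
\eqref{bad} and the Cauchy-Schwarz inequality, this yields
$|I_1|+|I_2|\lesssim KE^{\frac1p}D^{1-\frac1p}$. In view of
\eqref{dissip}, Proposition~\ref{propom} is proved.\qed

\section{Proof of the estimate for the gradient of $v^3$}\label{secv3}

We prove Proposition~\ref{propv3}. The inner product of $\cH$ is
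$(a|b)_\cH=\int_{\R^3}a\,\Lambda^{-2\delta}b\,dx$. We take the inner
product of \eqref{eqv3} with $\pa_kv^3$ and sum over $k$. By Plancherel's
formula,
$\sum_k(\pa_k\pa_3\Pi|\pa_kv^3)_\cH=(\Delta\Pi|\pa_3v^3)_\cH$. Hence
\begin{multline*}
\frac12\frac d{dt}\|\na v^3\|_\cH^2+\|\na^2v^3\|_\cH^2
=\sum_{i,j=1}^3(\pa_iv^j\,\pa_jv^i\,|\,\pa_3v^3)_\cH\\
-\sum_{k=1}^3(\pa_kv\cdot\na v^3\,|\,\pa_kv^3)_\cH
-\sum_{k=1}^3(v\cdot\na\pa_kv^3\,|\,\pa_kv^3)_\cH .
\end{multline*}
In the first two sums, the entries that are not good occur only in
$(\pa_3v^\h\cdot\na_\h v^3|\pa_3v^3)_\cH$, with coefficients $2$ and
$-1$ respectively. In the third sum, we write
$v\cdot\na=v^\h\cdot\na_\h+v^3\pa_3$, and apply
Lemma~\ref{admissible}(ii) on each plane with $u=v^\h$ and $f=\pa_kv^3$.
The right-hand side is therefore $Q_1+Q_2+Q_3$, where
\[
Q_1=(\pa_3v^\h\cdot\na_\h v^3\,|\,\pa_3v^3)_\cH,\qquad
Q_2=-\sum_{k=1}^3(v^3\,\pa_3\pa_kv^3\,|\,\pa_kv^3)_\cH,
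\]
and $Q_3$ is a finite sum of terms of the form
\begin{equation}\label{Q3}
\int_\R T(M,M',\pa_kv^3)\,dx_3,\qquad
\hbox{with $T$ admissible and $M$, $M'$ good.}
\end{equation}

\medbreak
\noindent$\bullet$ \emph{The estimate of $Q_1$.} Lemma~\ref{product} with
exponents $(1-\delta,\,\beta-1,\,1-\beta+\delta)$ gives
\[
|Q_1|\lesssim\int_\R|\pa_3v^\h|_{1-\delta}\,|v^3|_\beta\,
|\pa_3v^3|_{1-\beta-\delta}\,dx_3 .
\]
By \eqref{good} and \eqref{bad}, this is at most
$CKE^{\frac1p}D^{1-\frac1p}$.

\medbreak
\noindent$\bullet$ \emph{The estimate of $Q_2$ and $Q_3$.} In \eqref{Q3}
we move the derivative off $v^3$:
\[
\int_\R T(M,M',\pa_kv^3)\,dx_3
=-\int_\R\bigl(T(\pa_kM,M',v^3)+T(M,\pa_kM',v^3)\bigr)\,dx_3 .
\]
For $k=1,2$ this holds on each plane, because $\zeta=-\xi-\eta$. For
$k=3$ it is an integration by parts in $x_3$. Indeed $T$ does not depend
on $x_3$, and the function $T(M,M',v^3)$ is integrable together with its
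derivative, by Lemmas~\ref{smooth} and~\ref{admissible}(i).

After a permutation of the arguments, $Q_3$ is thus a sum of terms
$\int_\R T(\pa_kM,M',v^3)\,dx_3$ with $T$ admissible and $M$, $M'$ good.
The terms of $Q_2$ already have this form, with symbol
$-|\eta|^{-2\delta}$. By Lemma~\ref{admissible}(i) and \eqref{good}, each
such term is bounded by a constant times
\[
\int_\R|\pa_kM|_{-\delta}\,|M'|_{1-\beta-\delta}\,|v^3|_\beta\,dx_3
\leq K\,\|\na M\|_\cH\,\|M'\|_{L^2_\vv(\dH^{1-\beta-\delta})}
\lesssim KE^{\frac1p}D^{1-\frac1p}.
\]
Proposition~\ref{propv3} is proved.\qed

\section{End of the proof of Theorem~\ref{planes}}\label{end}

Suppose that $T^\star$ and $\int_0^{T^\star}K^p\,dt$ are both finite, and
fix $t_0$ in $]0,T^\star[$. Adding Propositions~\ref{propom}
and~\ref{propv3} and using Young's inequality, we get
\[
\frac{dE}{dt}+(r-1)D\leq CK^pE .
\]
By Gronwall's lemma, for $t$ in $[t_0,T^\star[$,
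\begin{equation}\label{gronwall}
E(t)+(r-1)\int_{t_0}^tD\,dt'
\leq E(t_0)\exp\Bigl(C\int_{t_0}^{T^\star}K^p\,dt'\Bigr)<\infty .
\end{equation}

This bound puts the whole velocity field in a subcritical class of Serrin
type. Indeed, let $V(t)=\sup_{x_3}\|v(t)\|_{\frac2\delta}$. All the
entries of $\na_\h v$ are good. So \eqref{sob}, the fundamental theorem
of calculus in $x_3$ and \eqref{good} give
\[
V^2\lesssim\sup_{x_3}|\na_\h v|_{-\delta}^2
\leq2\|\na_\h v\|_\cH\|\pa_3\na_\h v\|_\cH\lesssim(ED)^{\frac12}.
\]
By \eqref{gronwall}, $V$ belongs to $L^4(]t_0,T^\star[)$.

Finally, we multiply $(NS)$ by $-\Delta v$ and integrate. By H\"older's
inequality on each plane and \eqref{sob},
\[
\|v\cdot\na v\|_{L^2(\R^3)}\lesssim V\|\na v\|_{L^2_\vv(\dH^\delta)}
\lesssim V\|\na v\|_{L^2(\R^3)}^{1-\delta}\|\Delta v\|_{L^2(\R^3)}^\delta .
\]
Hence, by Young's inequality,
\begin{align*}
\frac12\frac d{dt}\|\na v\|_{L^2(\R^3)}^2+\|\Delta v\|_{L^2(\R^3)}^2
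&\leq CV\|\na v\|_{L^2(\R^3)}^{1-\delta}
\|\Delta v\|_{L^2(\R^3)}^{1+\delta}\\
&\leq\|\Delta v\|_{L^2(\R^3)}^2
+CV^{\frac2{1-\delta}}\|\na v\|_{L^2(\R^3)}^2 .
\end{align*}
As $\frac2{1-\delta}<4$ and $T^\star$ is finite, Gronwall's lemma shows
that $\|\na v\|_{L^2(\R^3)}$ is bounded on $[t_0,T^\star[$. On $[0,t_0]$,
this norm is in $L^4$, by interpolation between
$L^\infty(\dH^{\frac12})$ and $L^2(\dH^{\frac32})$. This contradicts
\eqref{leray}. Theorem~\ref{planes} is proved, and Theorem~\ref{main}
follows from it by \eqref{trace}.\qed

\end{document}
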